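\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ball}{\mathcal{O}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{On the number of $4$-ary and $q$-ary codes with distance $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of $\{0,1,\ldots,q-1\}^n$ is a code with distance $2$ if it meets every axis-parallel line at most once. Korshunov and Sapozhenko found the asymptotic number of such codes for $q=2$. We prove that for $q=4$ the number is asymptotically
\[
3^n\,2^{4^{n-1}+2^{n-1}+1}\exp\Big(3\cdot2^{n-2}+\frac{21n^2-33n-6}{16}\Big).
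\]
Almost every such code consists of a part of a semilinear MDS code and a sparse set of other words. The proof relies on Krotov's decomposition of double-MDS-codes.

For every fixed $q\ge3$, we show that the binary logarithm of the number of codes is $q^{n-1}+\Theta((q/2)^n)$.

Keywords: MDS codes, double-codes, Hamming graphs, independent sets, partial latin hypercubes, asymptotic enumeration

MSC: 05A16, 05B15, 05C69, 94B25
\end{abstract}

\section{Introduction}

This paper is about the subsets of $\{0,1,\ldots,q-1\}^n$ in which no two words differ in exactly one position. They are known as $q$-ary codes with distance $2$, as independent sets of the Hamming graph $K_q^n$, and as partial latin hypercubes of order $q$. We denote their number by $A(n,q)$ and study it for fixed $q$ and growing $n$.

The binary case is the theorem of Korshunov and Sapozhenko \cite{KS}: $A(n,2)\sim2\sqrt e\,2^{2^{n-1}}$. It was refined in \cite{JP} and extended to tori of even side \cite{JK} and to Cartesian products of regular bipartite graphs \cite{CEGK}. All these results need the graph to be bipartite. Jenssen and Keevash \cite{JK} asked what happens for non-bipartite products, starting with $K_3^n$. For that graph, Arras and Joos \cite{AJ} found a lower bound, which they expect to be tight. For $q\ge4$, the container method \cite{KW} gives $\log_2A(n,q)=(1+o(1))q^{n-1}$, and we know of no sharper estimate in the literature.

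Two new difficulties appear when $q\ge4$. The maximum codes, that is, the MDS codes, are doubly exponential in number. Moreover, a code that is only $n-1$ words short of the maximum can be exponentially far from all of them (Example~\ref{ex}).

Our main result is the asymptotic formula for $A(n,4)$ given in the abstract (Theorem~\ref{th4}). For arbitrary $q\ge3$ we obtain less than an asymptotic formula: we find the second term of $\ln A(n,q)$ up to the factor $1+\ln4$ (Theorem~\ref{thq}).

The key to the case $q=4$ is an idea of Krotov \cite{K}. The union of two disjoint MDS codes splits into components that can be switched independently. One component determines the whole union, and the number of components is large only if the characteristic function of the union is a sum of functions of few variables. We reveal a nearly maximum code block by block. In almost every block where a choice remains, the choice turns out to be a switching in one such union. Krotov's theorem then shows that the codes far from the semilinear ones are too few to matter.

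Several other ingredients are borrowed. Revealing an array in a random lexicographic order is the method of Linial and Luria \cite{LL}. Components were used to bound the number of MDS codes in \cite{PK,PK2}. Describing a boundary by a small subset of its points goes back to \cite{KW,Sap}, and the final calculation follows the cluster expansion approach of \cite{JP}.

Section~\ref{s:def} contains definitions and the known facts that we use. In Section~\ref{s:aux} we study a nearly maximum code, the skeleton, attached to an arbitrary code. Section~\ref{s:q} treats general $q$. In Section~\ref{s:str} we describe the typical $4$-ary skeletons, and in Section~\ref{s:4} we derive the formula. The Appendix collects lemmas on subsets of product sets and functions on them.

\section{Notation and definitions}\label{s:def}

Throughout, $q\ge3$ is fixed, $n$ is sufficiently large, implied constants depend only on $q$, and $\log$ is to the base $2$. Put $\Sigma\triangleq\{0,\ldots,q-1\}$, $[n]\triangleq\{1,\ldots,n\}$, and
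\begin{gather*}
N\triangleq q^{n-1},\qquad \mu\triangleq(q-1)N2^{-n},\qquad \varepsilon_n\triangleq n+n^2(q/4)^n,\\
\tau\triangleq n^{0.01},\qquad k\triangleq\lceil n^{0.6}\rceil,\qquad \psi\triangleq n^{0.8}.
\end{gather*}

Two points of $\Sigma^n$ are \emph{neighbors} if their Hamming distance is $1$. By $\Gamma(U)$ we denote the set of all neighbors of points of $U$, and by $\Ball_r(U)$ the set of points at distance at most $r$ from $U$. A set is \emph{$r$-linked} if it becomes connected when points at distance at most $r$ are joined. \emph{Components} without further specification are the $1$-linked ones. We use two standard estimates. A point belongs to at most $(e(qn)^r)^{j-1}$ $r$-linked sets of size $j$. A set of size at most $M$ has at most $(eM/t)^t$ subsets of size at most $t$, where $0<t\le M$.

For $R\subseteq[n]$, an \emph{$R$-block} is obtained by fixing all coordinates outside $R$; we identify it with $\Sigma^{|R|}$. It is a \emph{line} if $|R|=1$ and a \emph{face} if $|R|=2$. A line is \emph{regular} for a set $W$ if it contains exactly one point of $W$.

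A \emph{code} is a set with at most one point on each line, and an \emph{MDS code} is a set for which all lines are regular. The \emph{deficiency} of a code $S$ is $D\triangleq N-|S|$. A line that misses $S$ is \emph{empty}; there are $D$ empty lines in each direction. For every code $I$ we fix a code $S$ that maximizes $|S|-\tau|I\setminus S|$ and call it the \emph{skeleton} of $I$.

An \emph{$R$-order} is the lexicographic order on the $R$-blocks given by a choice of a linear order on $\Sigma$ for each coordinate outside $R$. There are $2^{O(n)}$ of them, and a random $R$-order is always uniform. A point \emph{precedes} another if its block is earlier. Neighbors of $x$ in distinct directions outside $R$ precede $x$ independently, each with probability $1/2$. So, if $|R|\le k+2$ and $x$ has at least $5\psi$ neighbors in some code, Hoeffding's inequality gives
\begin{equation}\label{e:hoef}
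\Pr(\text{fewer than $\psi$ of these neighbors precede }x)\le e^{-\psi/2}.
\end{equation}

\begin{proposition}\label{p:LL}
If $U\subseteq\Sigma^r$ includes an MDS code, then it includes at most $2^{t/2^{r-1}}$ MDS codes, where $t=|U|-q^{r-1}$.
\end{proposition}
\begin{proof}
Define $f(0,m)\triangleq\ln m$ and $f(d,m)\triangleq\frac1m\sum_{j=1}^mf(d-1,j)$. Linial and Luria \cite{LL} bound the number of MDS codes in $U$ by $\exp\sum_\ell f(r-1,|U\cap\ell|)$, where $\ell$ runs over the lines of one direction. By induction on $d$, we have $f(d,m)\le2^{-d}(m-1)\ln2$.
\end{proof}

A \emph{double-code} has $0$ or $2$ points on each line. For the rest of this section let $q=4$. A \emph{double-MDS-code} has exactly $2$ points on each line. It is \emph{linear} if its characteristic function is $\chi_1(x_1)\oplus\cdots\oplus\chi_r(x_r)$, where each $\chi_i$ is the characteristic function of a $2$-subset of $\Sigma$. There are $2\cdot3^r$ linear double-MDS-codes in $\Sigma^r$. An MDS code included in one of them is \emph{semilinear}.

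A linear double-MDS-code $L$ splits $\Sigma$ into two pairs in each coordinate. Hence it splits $\Sigma^r$ into $2^r$ \emph{cubes}, each a copy of $\{0,1\}^r$. The cubes themselves are indexed by $\{0,1\}^r$, and $L$ is the union of those with indices of one parity. An MDS code in $L$ is a choice of one of the two parity classes in each cube of $L$.

\begin{proposition}[{\cite[Theorem 4.1, Proposition 3.4, Corollary 3.9]{K}}]\label{p:K}
Let $L\subset\Sigma^r$ be a double-MDS-code.\\
{\rm(a)} The variables can be split into $\kappa$ nonempty groups so that $L$ has exactly $2^{\kappa-1}$ components and $\chi_L$ is, up to a constant, the sum modulo $2$ of the characteristic functions of double-MDS-codes on these groups.\\
{\rm(b)} If $L$ has $\gamma$ components, then it includes at most $2^\gamma$ MDS codes.\\
{\rm(c)} If a double-MDS-code $L'$ and $L$ include a common nonempty double-code, then $L'=L$.
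\end{proposition}

\begin{proposition}\label{p:PK}
{\rm(a)} The number $M_r$ of MDS codes in $\Sigma^r$ equals $(1+o(1))3^r2^{2^{r-1}+1}$.\\
{\rm(b)} At most $2^{2^{r-2}+O(r)}$ of them are not semilinear.
\end{proposition}
\begin{proof}
Part (a) is the main result of \cite{PK}. By \cite{KP}, an MDS code that is not semilinear is given, after a permutation of coordinates, by an equation $g'(x_1,\ldots,x_j)=g''(x_{j+1},\ldots,x_r)$ with quasigroups $g'$, $g''$ and $2\le j\le r-2$. There are at most $2^r\max_jM_{j+1}M_{r-j+1}$ such codes, and (b) follows from (a).
\end{proof}

\begin{example}\label{ex}
Identify $\Sigma$ with $\mathbb Z_2^2$ and take the MDS code $x_1+\cdots+x_n=0$. Let $a\ne b$ be nonzero symbols. Remove the codewords lying in $\{0,a\}^n\cup\{0,b\}^n$, and add the other points of this union except the $n$ neighbors of $0$ in $\{0,b\}^n$. We get a code $S$ of deficiency $n-1$. If we add those $n$ points to $\chi_S$ and put $-1$ at $0$, all line sums become $1$, as in the improper latin squares of \cite{JM}. By Lemma~\ref{l:ent}, it follows that $|S\sd C|\ge2^n-n-1$ for every MDS code $C$.
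\end{example}

\section{Auxiliary statements}\label{s:aux}

In this section $S$ is the skeleton of a code $I$, and $D$ is the deficiency of $S$. A point outside $S$ is \emph{weak} if it has fewer than $5\psi$ neighbors in $S$. Let $H$ be the set of weak points.

\begin{proposition}\label{p:sk}
{\rm(a)} Every code $S'$ satisfies $|S'|-|S|\le\tau|S\setminus S'|$. In particular, every point outside $S$ has a neighbor in $S$.\\
{\rm(b)} $|\Gamma(A)\cap S|\ge\tau|A|$ for every $A\subseteq I\setminus S$.\\
{\rm(c)} $|H|\le2qD$. For every $H_0\subseteq H$ there is $T\subseteq S\cap\Gamma(H_0)$ with $|T|\le2qD/\psi$ such that each point of $S$ has fewer than $\psi$ neighbors in $H_0\setminus\Gamma(T)$.\\
{\rm(d)} If $p$ lies on an empty line, then $\Ball_4(p)$ includes at least $n(n-1)/q^2$ empty lines.
\end{proposition}
\begin{proof}
(a) holds by the choice of $S$, because $|I\setminus S'|\le|I\setminus S|+|S\setminus S'|$. For (b), compare $S$ with the code $(S\setminus\Gamma(A))\cup A$.

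(c) A weak point lies on at least $n/2$ of the $nD$ empty lines, so $|H|\le2qD$. Start with $T=\emptyset$, and add to $T$ a point of $S$ with at least $\psi$ neighbors in $H_0\setminus\Gamma(T)$ as long as there is one.

(d) A face with an empty line has fewer than $q$ points of $S$, so it has empty lines in both its directions. Hence the empty line through $p$ meets an empty line of every other direction, and it contains a point $x$ that lies on at least $n/q$ empty lines. By (a), the line through $x$ in some direction $i$ is not empty. For each direction $j$ of an empty line through $x$, the $\{i,j\}$-face through $x$ has an empty line $\ell_j$ of direction $i$. These lines miss $x$, so they are distinct. For each $l\ne i$, they lie in at least $n/q^2$ different $\{i,l\}$-faces, and each of these faces has an empty line of direction $l$.
\end{proof}

The next statement says that a skeleton cannot differ from an MDS code only locally.

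\begin{proposition}\label{p:grow}
Let $W\subseteq\Sigma^n$ and $a\in S\setminus W$. If all lines meeting $\Ball_{2r}(a)$ are regular for $W$, then
$|(S\setminus W)\cap\Ball_{2r}(a)|\ge\min\{n^{0.2r},2^{n^{0.7}}\}$.
\end{proposition}
\begin{proof}
Put $A_j\triangleq(S\setminus W)\cap\Ball_{2j}(a)$ and $B_j\triangleq\Gamma(A_j)\cap W$, and assume $|A_r|<2^{n^{0.7}}$. Let $j<r$. The set $B_j$ is a code disjoint from $S$, and its neighbors in $S$ belong to $A_{j+1}$. Proposition~\ref{p:sk}(a), applied to $(S\setminus A_{j+1})\cup B_j$, gives $|B_j|\le(\tau+1)|A_{j+1}|$. Every point of $A_j$ has neighbors in $B_j$ in all $n$ directions. By Lemma~\ref{l:ent},
$n|A_j|\le(\tau+2)|A_{j+1}|\cdot2n^{0.7}$. Thus $|A_{j+1}|\ge n^{0.2}|A_j|$.
\end{proof}

Let $E$ be the union of the empty lines. Its $1000$-linked components are called \emph{clusters}. A cluster is \emph{small} if it has at most $n^3$ points, and \emph{large} otherwise.

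\begin{proposition}\label{p:loose}
There is a set $\Lambda$, whose points we call \emph{loose}, with the following properties.\\
{\rm(a)} Every loose point lies in $\Ball_{90}(K)$ for a small cluster $K$. Each such $\Ball_{90}(K)$ has at most $n^6$ loose points, and at most $n^4$ of them are in $S$.\\
{\rm(b)} If $x\in\Lambda\setminus S$, then all neighbors of $x$ in $S$ are loose.\\
{\rm(c)} A point outside $S\cup\Lambda$ either is a weak point of a large cluster or has at least $5\psi$ neighbors in $S\setminus\Lambda$.
\end{proposition}
\begin{proof}
Fix a small cluster $K$ and start with $U=\emptyset$. As long as some $x\in\Ball_{100}(K)\setminus S$ has at least one and fewer than $5\psi$ neighbors in $S\setminus U$, add these neighbors to $U$ and call $x$ a trigger. A trigger outside $K$ lies on no empty line, so it has neighbors in $U$ in at least $n/2$ directions.

Suppose that at some moment there are $n^3$ triggers outside $K$. Then $|U|\le10\psi n^3$, and Lemma~\ref{l:ent} gives $n^4/2=O(\psi n^3\log n)$, which is false. So the final set satisfies $|U|\le10\psi n^3\le n^4$.

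Let $U_d$ consist of the points of $U$ at distance at least $d$ from $K$. For $d\ge2$, these points were added by triggers outside $K$, each with neighbors in $U_{d-2}$ in at least $n/2$ directions. By Lemma~\ref{l:ent}, there are $O(|U_{d-2}|(\log n)/n)$ such triggers. Hence $|U_d|\le n^{-0.1}|U_{d-2}|$, and $U_{82}=\emptyset$.

Declare loose the points of $U$ and the points of $\Ball_{100}(K)\setminus S$ with no neighbors in $S\setminus U$. The latter lie in $K\cup\Gamma(U)$. Doing this for each small cluster gives (a) and (b). Near a small cluster, (c) holds because the process has stopped. Elsewhere it holds because the point has no loose neighbors.
\end{proof}

Now we count the codes whose skeleton is known outside a small set.

\begin{proposition}\label{p:cont}
Let $D\ge0$ and $W,Z\subseteq\Sigma^n$ be given, with $|Z|\le2^{n^{0.7}}D$. The number of codes whose skeleton $S$ has deficiency $D$ and satisfies $S\sd W\subseteq Z$ is at most
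\[
2^{N-D/(20\tau)}\,e^{\mu+O(\varepsilon_n)}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: a set $Y\supseteq S$.} A line that misses $W\cup Z$ is empty, and every other empty line meets $Z$. Let $Z'$ consist of the points at distance at most $2$ from $Z$ or from a line that misses $W\cup Z$. Then $Z'$ depends only on $W$ and $Z$, it includes $H\cup\Gamma(H)$, and $|Z'|\le n^{O(1)}2^{n^{0.7}}D$.

Take $T$ from Proposition~\ref{p:sk}(c) with $H_0=H$. Given an $\emptyset$-order, let $X$ be the set of points of $Z'\setminus(S\cup H)$ preceded by fewer than $\psi$ of their neighbors in $S$. By (\ref{e:hoef}), we can choose the order so that $|X|\le D/n^2$.

Define $Y$ to coincide with $W$ outside $Z'$. Go through $Z'$ in the chosen order, and put a point into $Y$ if it is not in $X\cup\Gamma(T)$ and fewer than $\psi$ of its neighbors in $Y$ precede it. By induction along the order,
\[
S\subseteq Y\subseteq S\cup(H\setminus\Gamma(T)).
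\]
Indeed, a point of $S$ is accepted by the choice of $T$. A point outside the right-hand side is in $X\cup\Gamma(T)$ or is preceded by at least $\psi$ of its neighbors in $S$.

The set $Y$ is determined by the order, $X$, and $T\subseteq Z'$. So there are $2^{O(n+Dn^{-0.1})}$ possibilities for $Y$. Fix one of them.

\emph{Step 2: the size of $Y$.} Every point of $Y\setminus S$ has fewer than $5\psi$ neighbors in $S$ and fewer than $\psi$ preceding neighbors in $Y$. So $Y$ spans at most $12q\psi D$ edges. A line with $m$ points of $Y$ spans at least $m-1$ edges. Summing over all lines, we get $|Y|\le N+12qDn^{-0.2}$.

Fix a maximal matching in $Y$, with $M$ edges. The unmatched points form a code that omits at most $M$ points of $S$. By Proposition~\ref{p:sk}(a), $|Y|\le N-D+(\tau+2)M$. Use the first bound on $|Y|$ if $M\ge D/(3\tau)$, and the second otherwise. In both cases
\begin{equation}\label{e:Y}
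2^{|Y|}(3/4)^M\le2^{N-D/(10\tau)}.
\end{equation}

\emph{Step 3: the codes $I$.} Put $F\triangleq I\setminus S$. The set $I\cap S$ lies in $Y\setminus\Gamma(F)$ and includes no edge of the matching. Given $F$, the number of such sets is at most $2^{|Y|}(3/4)^Mw(F)$. Here $w(F)$ is the product, over $y\in\Gamma(F)\cap Y$, of $1/2$ for unmatched $y$ and $2/3$ for matched $y$. The weight $w$ is multiplicative over the $2$-linked components of $F$. Hence $\sum_Fw(F)\le\exp\sum_Aw(A)$, where $A$ runs over the sets that occur as such components.

By Proposition~\ref{p:sk}(b), $w(A)\le(2/3)^{\tau|A|}$. At most $n^{O(1)}D$ points are within distance $1$ of a line that is not regular for $Y$. So the sets $A$ containing such a point contribute at most $D/n$.

Let $A$ be any other set, of size $j$. Each of its points is outside $Y$ (it has a neighbor in $S$) and has $n$ neighbors in $Y$, all unmatched. Two points of a code have at most two common neighbors. Thus $w(A)\le2^{-g_j}$, where $g_j\triangleq\max\{\tau j,\ j(n-j+1)\}$. The sets with $j=1$ contribute at most $\mu$, and those with $j=2$ contribute $O(n^2(q/4)^n)$. For $j\ge3$ we have $g_j\ge2n+\tau j/2$, and therefore
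\begin{equation}\label{e:tail}
\sum_{j\ge3}q^n(eq^2n^2)^{j-1}2^{-g_j}=o((q/4)^n).
\end{equation}
Together with (\ref{e:Y}) and the number of sets $Y$, this proves the statement.
\end{proof}

\section{Enumeration of $q$-ary codes}\label{s:q}

Let $R\subseteq[n]$ with $k\le|R|\le k+2$; in this section a block is an $R$-block. Let $S$ be a skeleton. A block is \emph{clean} if it misses $\Ball_{100}(E)$, and \emph{dirty} otherwise.

Given an $R$-order, call a point of a clean block $B$ \emph{open} if none of its neighbors in $S$ precedes it. All points of $S\cap B$ are open, and any other point of $B$ is open with probability $2^{-(n-|R|)}$. Let $\List(B)$ be the list of the MDS codes of $B$ that consist of open points.

A \emph{pricing rule} assigns to every nonempty list $\List$ of MDS codes in $\Sigma^{|R|}$ a probability distribution $p_\List$ on $\List$. The \emph{price} of a clean block $B$ is $-\log p_{\List(B)}(S\cap B)$. Let $b_R(S)$ be the expected total price of the clean blocks under a random $R$-order.

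\begin{proposition}\label{p:dec}
For every pricing rule and every $b\ge0$, the number of codes whose skeleton satisfies $b_R(S)\le b$ is at most $2^{N+b}e^{\mu+O(\varepsilon_n)}$.
\end{proposition}
\begin{proof}
Fix the deficiency $D$. We describe an approximation $W$ of $S$ and then apply Proposition~\ref{p:cont}. Only the large clusters will be located explicitly.

\emph{Step 1: the data.} In the union of the large clusters choose a maximal set $P$ with pairwise distances greater than $8$. By Proposition~\ref{p:sk}(d), $|P|=O(D/n)$. There are at most $qD/n^2$ large clusters, and each meets $P$ in a $1016$-linked set. So there are $2^{O(D(\log n)/n)}$ possibilities for $P$.

Put $Z\triangleq\Ball_9(P)$, and let $H_0$ be the set of weak points in the large clusters. Then $H_0\cup\Gamma(H_0)\subseteq Z$. Take $T\subseteq Z$ from Proposition~\ref{p:sk}(c); given $P$, there are $2^{O(D(\log n)/\psi)}$ possibilities for $T$.

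Given an $R$-order, let $X$ be the set of points that lie in dirty blocks, are outside $S\cup\Lambda\cup H_0$, and are preceded by fewer than $\psi$ of their neighbors in $S\setminus\Lambda$. The dirty blocks have at most $n^{O(1)}q^kD$ points in total. By Proposition~\ref{p:loose}(c) and (\ref{e:hoef}), the expectation of $|X|$ is at most $D/n^3$. Choose an order for which
\begin{equation}\label{e:price}
(\text{total price})+|X|\,n\log q\le b+D/n.
\end{equation}

\emph{Step 2: the set $W$.} Go through the blocks in this order, accepting some of their points. A point $x$ of the current block is \emph{alive} if $x\notin X\cup\Gamma(T)$ and the number of its accepted neighbors in earlier blocks is less than $\psi$ (for $x\in Z$) or zero (for $x\notin Z$). If the block misses $Z$ and its alive points include an MDS code of the block, we choose one such code and accept it. Otherwise we accept all alive points. In a clean block we choose $S\cap B$. Let $W$ be the set of accepted points.

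We show by induction on the blocks that this is well defined and that
\begin{equation}\label{e:W}
S\setminus\Lambda\ \subseteq\ W\ \subseteq\ S\cup\Lambda\cup(H_0\setminus\Gamma(T)).
\end{equation}
Let $s\in S\setminus\Lambda$ be in the current block $B$. By Proposition~\ref{p:loose}(b), its accepted neighbors lie in $H_0\setminus\Gamma(T)$. There are fewer than $\psi$ of them, and none if $s\notin Z$. So $s$ is alive.

If $B$ is clean, then $W$ agrees with $S$ on all earlier neighbors of its points. The alive points are therefore exactly the open ones, and the choice is made from $\List(B)$.

Let $B$ be dirty. By the definition of $X$, no point outside the right-hand side of (\ref{e:W}) is alive. This settles the case where all alive points are accepted. Suppose now that $B$ misses $Z$. Then its alive points outside $S$ are loose. So a point of $S\setminus\Lambda$ is the only alive point on its lines in $B$, and it belongs to every alive MDS code. This proves (\ref{e:W}). It also shows that two distinct alive MDS codes could differ only in loose points. A component of their symmetric difference has at least $2^k$ points by Lemma~\ref{l:ent}, which contradicts Proposition~\ref{p:loose}(a). Thus no real choice is ever made in a dirty block.

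\emph{Step 3: the number of sets $W$.} Apart from the choices, the procedure uses only the order, $P$, $T$, and $X$. Fix these data and make the choices at random according to the pricing rule. The run described above has probability $2^{-(\text{total price})}$. So at most $2^t$ runs have total price at most $t$. There are at most $q^{nj}$ sets $X$ of size $j$. By (\ref{e:price}), the number of possible sets $W$ is at most $2^{b+O(n+Dn^{-0.1})}$.

\emph{Step 4: $W$ locates $S\sd W$.} Let $Z^*$ be the set of points within distance $43$ of a line that is not regular for $W$. By (\ref{e:W}), $|S\sd W|\le n^{O(1)}D$, and hence $|Z^*|\le n^{O(1)}D$.

Let $a\in S\setminus W$. The points of $S\setminus W$ are loose, so at most $n^4$ of them lie in $\Ball_{42}(a)$. By Proposition~\ref{p:grow} with $r=21$, this ball meets a line that is not regular for $W$. A point of $W\setminus S$ has a neighbor in $S$, which either is in $S\setminus W$ or is a second point of $W$ on their common line. So $S\sd W\subseteq Z^*$.

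It remains to apply Proposition~\ref{p:cont} to each pair $W$, $Z^*$ and to sum over $D\le N$.
\end{proof}

\begin{theorem}\label{thq}
For every fixed $q\ge3$,
\[
(1-o(1))\mu\ \le\ \ln A(n,q)-q^{n-1}\ln2\ \le\ (1+\ln4+o(1))\mu,
\]
where $\mu=(1-1/q)(q/2)^n$.
\end{theorem}
\begin{proof}
Take the rule that assigns to each list the uniform distribution. By Proposition~\ref{p:LL}, every skeleton satisfies
\[
b_R(S)\le(q-1)N\cdot2^{-(n-|R|)}\cdot2^{-(|R|-1)}=2\mu.
\]
Since $\varepsilon_n=o(\mu)$, Proposition~\ref{p:dec} gives the upper bound.

For the lower bound, fix an MDS code $C$ and put $j=\lfloor\mu\rfloor$. Choose a set $F$ of $j$ points outside $C$ with pairwise distances greater than $2$, and add any subset of $C\setminus\Gamma(F)$. This yields at least
$\frac1{j!}\big((q-1)N-jq^2n^2\big)^j2^{N-jn}=2^Ne^{(1-o(1))\mu}$ different codes.
\end{proof}

\section{Structure of typical $4$-ary skeletons}\label{s:str}

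From now on $q=4$. Put $\eta\triangleq10^{-3}$, and let $X\subset\Sigma^r$ be an MDS code.

We call $X$ \emph{flat} if there are MDS codes $A$, $A'$ such that $X$, $A$, $A'$ are pairwise disjoint and both $X\cup A$ and $X\cup A'$ have at least $2^{0.9r}$ components.

We call $X$ \emph{rigid} if there is a linear double-MDS-code $L$ with the following property: every MDS code $X'$ with $|X'\setminus X|\le\eta4^r$ is included in $L$ and in no other linear double-MDS-code.

\begin{proposition}\label{p:few}
For large $r$,\\
{\rm(a)} there are at most $2^{2^{0.9r}}$ flat MDS codes in $\Sigma^r$;\\
{\rm(b)} there are at most $2^{\frac23\cdot2^{r-1}}$ MDS codes in $\Sigma^r$ that are not rigid.
\end{proposition}
\begin{proof}
(a) Apply Proposition~\ref{p:K}(a) to $X\cup A$. We have $\kappa>0.9r$, so more than $0.8r$ groups consist of one variable. If $\{i\}$ is such a group, then $A=\pi_iX$, where $\pi_i$ is a permutation of type $(ab)(cd)$ acting in the $i$th coordinate. The same holds for $A'$, with permutations $\pi'_i$. Both are defined on a set $J$ of more than $0.6r$ coordinates. Since $A\neq A'$, we have $\pi_i\ne\pi_i'$ for $i\in J$, and so $\pi_i$ and $\pi_i'$ generate a transitive group on $\Sigma$.

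Fix $l\in J$. The code $X$ is invariant under $\pi_i\pi_l$ and $\pi'_i\pi'_l$ for all $i\in J$. Hence it is determined by $J$, the permutations, and its part with $x_i=0$ for all $i\in J\setminus\{l\}$. This leaves at most $2^{O(r)}2^{4^{0.4r+1}}$ possibilities.

(b) By Proposition~\ref{p:PK}(b), it suffices to count the non-rigid codes $X$ in a given linear $L$. For such $X$ there is a set $V$ with $|X\setminus V|\le\eta4^r$ that is either a non-semilinear MDS code or a linear double-MDS-code other than $L$. There are $2^{2^{r-2}+O(r)}$ such sets $V$.

In both cases $V$ contains at most half of each cube of $L$; in the second case, $\chi_V$ is zero or a nonconstant affine function on the cube. In each cube of $L$, mark a parity class that has the most points in $V$. If $X$ takes the other class, then at least $2^{r-2}$ of its points in that cube are outside $V$. This happens in at most $8\eta\cdot2^{r-1}$ of the $2^{r-1}$ cubes. Since $8\eta\log(e/(8\eta))<0.07$, there are at most $2^{0.07\cdot2^{r-1}}$ codes $X$ for each $V$.
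\end{proof}

We use the following pricing rule: $p_\List$ is the average of the uniform distributions on $\List$, on its flat members, and on its non-rigid members. An empty sublist is replaced by $\List$. The price of a block with code $X$ is zero if $|\List|=1$, and it is always at most $2+\log|\List|$. By Proposition~\ref{p:few}, it is at most $2+2^{0.9r}$ if $X$ is flat, and at most $2+\frac23\cdot2^{r-1}$ if $X$ is not rigid.

\begin{proposition}\label{p:price}
Let $r=|R|$ with $k\le r\le k+2$. Let $\beta_R$ be the fraction of the $R$-blocks in which the skeleton $S$ is not a rigid MDS code. Then
\[
b_R(S)\le2^{n-1}\big(1-\beta_R/3+8\cdot2^{-0.1r}\big).
\]
\end{proposition}
\begin{proof}
Put $m\triangleq n-r$. Fix a clean block $B$ and let $X\triangleq S\cap B$. For a direction $j\notin R$, consider the three blocks that differ from $B$ in the $j$th coordinate only. The parts of $S$ in them, moved to $B$, are three MDS codes that partition $B\setminus X$. We call them the \emph{$j$-layers}. A layer is \emph{late} if its block comes after $B$. A point of $B\setminus X$ is open if and only if its $j$-layer is late for every $j$.

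For an MDS code $A$, let $J_A$ be the set of directions in which it is a layer. Call $A$ \emph{major} if $|J_A|>m/2$. Two distinct major codes are layers in a common direction, so they are disjoint. Hence there are at most three major codes.

For a set $J$ of at least $m/2$ directions outside $R$, let $\mathcal B_J$ be the event that some point of $B\setminus X$ is open and at least two $j$-layers are late for every $j\in J$. A given $j$-layer and at least one more are late with probability $5/12$. Therefore
\[
\Pr(\mathcal B_J)\le4^r2^{-m}(5/6)^{m/2}.
\]
Let $\mathcal B$ be the union of the events $\mathcal B_J$ over the following sets $J$: the whole of $[n]\setminus R$; the set $[n]\setminus(R\cup J_A)$ for each non-major layer $A$; and the set $J_A$ for each major $A$. There are at most $3n+1$ of them, and the price never exceeds $2+4^r$. So $\mathcal B$ contributes $o(2^{-m})$ to the expected price.

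Assume that $\mathcal B$ does not occur and $|\List(B)|>1$. Let $X'\in\List(B)\setminus\{X\}$, and let $K$ be a component of $X\sd X'$. It is a double-code, and the points of $K\setminus X$ are open. If $K\setminus X$ lies in one layer $A$, then $K$ is included in the double-MDS-code $X\cup A$. By Proposition~\ref{p:K}(c), at most one code $A$ has this property. In every direction outside $J_A$ (in every direction, if there is no such $A$), the set $K\setminus X$ meets two layers, and both are late. Since $\mathcal B$ does not occur, $A$ exists and is major.

The code $A$ is the same for all $X'$ and $K$. Otherwise there would be an open point outside $X\cup A$, and $\mathcal B_{J_A}$ would occur. So all members of $\List(B)$ lie in $X\cup A$. By Proposition~\ref{p:K}(b), $\log|\List(B)|$ is at most the number of components of $X\cup A$.

Moreover, $A$ is late in each direction of $J_A$, and at least two layers are late in each other direction. Each of these conditions has probability $1/2$. So, for a given major $A$, the situation just described has probability at most $2^{-m}$.

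If $X$ is flat, each major code thus contributes at most $2^{-m}(2+2^{0.9r})$ to the expected price. If $X$ is not flat, the same is true for all major codes except possibly one. By Proposition~\ref{p:K}(a), that one contributes at most $2^{-m}(2+\theta2^{r-1})$, where $\theta=1$ for rigid $X$ and $\theta=2/3$ otherwise. So the expected price of $B$ is at most $2^{-m}(\theta2^{r-1}+4\cdot2^{0.9r})$. Sum this over the clean blocks, of which there are at most $4^m$.
\end{proof}

Put $\beta\triangleq2^{-k/20}$. We call a skeleton \emph{typical} if $\beta_R\le\beta$ for every $R$ with $k\le|R|\le k+2$.

\begin{proposition}\label{p:near}
For every typical skeleton $S$ of deficiency $D$, there is an MDS code $C$ with $|S\sd C|\le5^kD$.
\end{proposition}
\begin{proof}
\emph{Step 1: a linear double-MDS-code.} Fix $R_0$ of size $k$ and index the $R_0$-blocks by $z\in\Sigma^{n-k}$. If $S$ is a rigid MDS code in the block $z$, let $f(z)$ be the characteristic function of the unique linear double-MDS-code that includes it. Otherwise define $f(z)$ arbitrarily. We regard $f(z)$ as an element of the group of functions $\Sigma^k\to\mathbb Z_2$.

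Call a face of $\Sigma^{n-k}$ good if $S$ is a rigid MDS code in each of its $16$ blocks and in their union. For each pair of directions, the fraction of faces that are not good is at most $17\beta$. On a good $\{i,j\}$-face, the values of $f$ are restrictions of one linear double-MDS-code. So there $f(z)=f_0\oplus\chi_i(z_i)\oplus\chi_j(z_j)$, with characteristic functions $\chi_i$, $\chi_j$ of $2$-subsets of $\Sigma$.

By Lemma~\ref{l:sep}, there is a linear double-MDS-code $L\subset\Sigma^n$ that agrees with $f(z)$ and includes $S$ in all but a fraction $9n^2\beta$ of the blocks. Put $A\triangleq S\setminus L$. Then $|A|\le9n^2\beta N$, and also $D\le\beta N$.

\emph{Step 2: the code $C$.} For a cube $Q$ defined by $L$, put $u(Q)\triangleq2^{n-1}-|S\cap Q|$ if $Q\subset L$, and $u(Q)\triangleq|S\cap Q|$ otherwise. If $Q\subset L$ and $Q'$ have adjacent indices, then $Q\cup Q'$ is a union of $2^{n-1}$ parallel lines. Exactly $u(Q)-u(Q')$ of them are empty, and each empty line is counted once in this way. By Lemma~\ref{l:poin},
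\begin{equation}\label{e:u}
\sum_Q|u(Q)-\bar u|\le nD,\qquad\text{where }\ \bar u=2^{-n}(D+2|A|).
\end{equation}

In a cube $Q\subset L$, exactly $nu(Q)$ edges miss $S$. Along all other edges, the sum of $\chi_S$ and the parity function does not change modulo $2$. By Lemma~\ref{l:poin}, $S\cap Q$ differs from a parity class in at most $nu(Q)$ points. These classes form an MDS code $C\subset L$, and the set $\Delta\triangleq S\sd C$ satisfies
\begin{equation}\label{e:Delta}
|\Delta|\le n(D+|A|)+|A|\le n^4\beta4^n.
\end{equation}
It remains to prove that $|A|\le n^24^kD$. Suppose the contrary. Then $|\Delta|\le3n|A|$.

\emph{Step 3: stable blocks.} Let $|R|=k$. Call an $R$-block $B$ \emph{stable} if every MDS code of $B$ with at most $\eta4^k/2$ points outside $C$ is included in $L$.

If $S\cap B$ is a rigid MDS code and $|\Delta\cap B|\le\eta4^k/2$, then $B$ is stable. Indeed, the linear double-MDS-code in the definition of rigidity must be $L\cap B$, because the latter includes $C\cap B$. By (\ref{e:Delta}), only a fraction $o(1)$ of the $R$-blocks are unstable.

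Whether the $R$-block through $x$ is stable depends only on $R$ and on the cube containing $x$. To see this, move $x$ inside its cube in a direction outside $R$. The part of $L$ in the block does not change, and the part of $C$ is replaced by its complement in $L$. The same effect is produced by swapping the paired symbols in one coordinate of $R$, which preserves stability.

So, for each $R$, the unstable blocks cover $o(2^n)$ cubes. By (\ref{e:u}), these cubes contain at most $o(2^n)\bar u+nD=o(|A|)$ points of $A$.

\emph{Step 4.} Choose $x\in A$ and a $k$-set $R$ uniformly and independently, and let $B$ be the $R$-block through $x$. Each of the following has probability $1-o(1)$.
\begin{itemize}
\item $B$ is stable, by Step 3.
\item $S\cap B$ is an MDS code. This fails in at most $D$ blocks, and they have at most $4^kD=o(|A|)$ points.
\item $|\Delta\cap B|\le\eta4^k/2$. Since $A\subseteq\Delta$, Lemma~\ref{l:sse} and (\ref{e:Delta}) show that the expectation of $4^{-k}|\Delta\cap B|$ is at most $3n(n^4\beta)^{k/(4n)}=o(1)$.
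\end{itemize}
If all three hold, then $S\cap B\subset L$. This contradicts $x\in A$.
\end{proof}

\section{Enumeration of $4$-ary codes}\label{s:4}

A set is \emph{sparse} if each of its $2$-linked components has at most two points. Put
\[
\Xi\triangleq\exp\Big(3\cdot2^{n-2}+\frac{21n^2-33n-6}{16}\Big),
\]
and note that $\mu=3\cdot2^{n-2}$ and $\varepsilon_n=O(n^2)$.

\begin{proposition}\label{p:xi}
Uniformly over the MDS codes $C$, the following holds.\\
{\rm(a)} There are $(1+o(1))2^N\Xi$ codes $I$ such that $I\setminus C$ is sparse.\\
{\rm(b)} For all but $o(2^N\Xi)$ of them, $C$ is the only MDS code with this property.
\end{proposition}
\begin{proof}
(a) Call a $2$-linked code of one or two points outside $C$ a \emph{polymer}, and give it the weight $w(A)\triangleq2^{-|\Gamma(A)\cap C|}$. Two polymers are compatible if their distance exceeds $2$. The required number is $2^N\Xi_C$, where $\Xi_C$ is the sum, over all sets of pairwise compatible polymers, of the products of their weights.

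We apply Lemma~\ref{l:KP} with $f(A)=|A|$ and $e^{g(A)}=2^{0.9n|A|}$. Its condition holds because $w(A)\le4\cdot2^{-n|A|}$ and a polymer is incompatible with $n^{O(1)}$ polymers. It follows that the terms of total size at least $3$ in the expansion of $\ln\Xi_C$ contribute at most $4^n2^{-2.7n}$. The terms of size $1$ give $\mu$. The terms of size $2$ give
\[
4^{-n}\Big(-\frac{3N}2-3nN+\sum_{\{x,y\}}\big(2^{c(x,y)}-1\big)\Big).
\]
Here $3N$ is the number of points outside $C$, and $3nN$ is the number of pairs of neighbors outside $C$. The sum runs over the pairs outside $C$ at distance $2$, and $c(x,y)$ is the number of their common neighbors in $C$.

Each such pair lies in one face. In a face, $C$ is a $4\times4$ permutation matrix, so there are $6$ pairs with $c=2$ and $24$ pairs with $c=1$. The sum is therefore $42\binom n24^{n-2}$. Hence
\[
\ln\Xi_C=\mu-\frac38-\frac{3n}4+\frac{21}{16}n(n-1)+o(1)=\ln\Xi+o(1).
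\]

(b) Suppose that $I\setminus C'$ is sparse for an MDS code $C'\ne C$. Then each point of $C'$ has at most two neighbors in $I$. Take a point of $C\setminus C'$ and a set $A_0$ of three of its neighbors in $C'$. The set $G\triangleq\Gamma(A_0)\cap C$ has between $3n-6$ and $3n$ points, and $|I\cap G|\le6$.

There are $n^{O(1)}4^n$ possibilities for $A_0$ and $I\cap G$. Fix them, and treat separately the polymers that have a neighbor in $G$. The number of codes $I$ is then at most
\[
2^{N-|G|}\,\Xi_C\prod_{A:\ \Gamma(A)\cap G\ne\emptyset}\big(1+2^{-|(\Gamma(A)\cap C)\setminus G|}\big).
\]
There are $O(1)$ factors with $A\subseteq A_0$. Each of the $n^{O(1)}$ other factors is at most $1+2^{6-n}$. So the product is bounded, and the total is $n^{O(1)}2^{-n}2^N\Xi_C$.
\end{proof}

\begin{theorem}\label{th4}
The number of $4$-ary codes of length $n$ with distance $2$ is
\[
A(n,4)=(1+o(1))\,3^n\,2^{4^{n-1}+2^{n-1}+1}\exp\Big(3\cdot2^{n-2}+\frac{21n^2-33n-6}{16}\Big).
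\]
\end{theorem}
\begin{proof}
By Proposition~\ref{p:PK}(a), we have to show that $A(n,4)\sim M_n2^N\Xi$. The lower bound follows from Proposition~\ref{p:xi}. For the upper bound we distinguish three kinds of skeletons.

\emph{The skeleton is an MDS code $C$.} By Proposition~\ref{p:sk}(b), a $2$-linked component of $I\setminus C$ of size $j$ has at least $g_j$ neighbors in $C$. By (\ref{e:tail}), allowing components with $j\ge3$ multiplies the count of Proposition~\ref{p:xi}(a) by at most $1+o(1)$. So there are at most $(1+o(1))M_n2^N\Xi$ such codes.

\emph{The skeleton is not typical.} By Proposition~\ref{p:price}, $b_R(S)\le2^{n-1}(1-\beta/4)$ for one of the at most $2^n$ sets $R$. By Proposition~\ref{p:dec}, the number of such codes is at most
\[
2^{N+2^{n-1}-\beta2^{n-3}}e^{\mu+O(n^2)}=o(M_n2^N\Xi).
\]

\emph{The skeleton is typical and $D>0$.} Take $C$ from Proposition~\ref{p:near}. By Proposition~\ref{p:sk}(a), every point of $C\setminus S$ has a neighbor in $S\setminus C$; in particular, $S\setminus C\ne\emptyset$. Choose a maximal set $P\subseteq S\setminus C$ with pairwise distances greater than $4k$. By Proposition~\ref{p:grow}, each of the disjoint balls $\Ball_{2k}(p)$, $p\in P$, contains at least $6^k$ points of $S\setminus C$. Hence
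\[
1\le|P|\le(5/6)^kD.
\]
So $D\ge(6/5)^k$, and there are at most $2^{D/n}$ possibilities for $P$. The set $Z\triangleq\Ball_{4k+1}(P)$ includes $S\sd C$ and has at most $2^{n^{0.7}}D$ points. By Proposition~\ref{p:cont} with $W=C$, the number of such codes is at most
\[
M_n\sum_{D\ge(6/5)^k}2^{N+D/n-D/(20\tau)}e^{\mu+O(n^2)}=o(M_n2^N\Xi).\qedhere
\]
\end{proof}

Comparing Theorem~\ref{th4} with Propositions~\ref{p:xi} and~\ref{p:PK}, we obtain the typical structure.

\begin{corollary}
For all but a fraction $o(1)$ of the $4$-ary codes $I$ of length $n$ with distance $2$, there is exactly one MDS code $C$ such that $I\setminus C$ is sparse, and this code $C$ is semilinear.
\end{corollary}

\appendix
\section{On subsets of product sets and functions on them}

The lemmas below are standard. We prove all of them except the last, which is quoted.

\begin{lemma}\label{l:ent}
Let $U\subseteq\Sigma^n$ be nonempty. For $x\in U$, let $d(x)$ be the number of directions in which $x$ has a neighbor in $U$. Then $\sum_{x\in U}d(x)\le|U|\log|U|$. In particular, if no line is regular for $U$, then $|U|\ge2^n$.
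\end{lemma}
\begin{proof}
Let $x$ be uniform in $U$. The entropy of $x_i$ given all other coordinates is at least the probability that $x$ has a neighbor in $U$ in direction $i$. By the chain rule, the sum of these conditional entropies is at most $\log|U|$.
\end{proof}

\begin{lemma}\label{l:poin}
Let $u:\{0,1\}^n\to\mathbb R$ have mean $\bar u$. Then
\[
\sum_x|u(x)-\bar u|\le\sum_{\text{edges }xy}|u(x)-u(y)|.
\]
In particular, a $\{0,1\}$-valued function that changes along $t$ edges differs from a constant in at most $t$ points.
\end{lemma}
\begin{proof}
For independent uniform $x$ and $y$, the left side is at most $2^n\,\mathbb E|u(x)-u(y)|$. Pass from $x$ to $y$ one coordinate at a time. The $i$th step traverses each edge of direction $i$ with probability $2^{-n}$. If $u$ is $\{0,1\}$-valued, the left side equals $2^{n+1}\bar u(1-\bar u)\ge2^n\min\{\bar u,1-\bar u\}$.
\end{proof}

The next lemma is a quantitative form of the separability criterion \cite[Lemma A.1]{K}. We write $y^{j,a}$ for the word $y$ with the $j$th symbol replaced by $a$.

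\begin{lemma}\label{l:sep}
Let $f$ map $\Sigma^m$ to an abelian group. Suppose that on each of certain faces, called good, $f$ is a sum of two functions of one variable. Suppose also that, for each pair of directions, the fraction of faces that are not good is at most $\delta<2/m^2$. Then there is $y$ such that all $\{1,j\}$-faces through $y$ are good and the following holds. For all but a fraction $\delta m^2/2$ of the words $z$, some good face contains $z$ and
\[
f(z)=f(y)+\sum_{j=1}^m\big(f(y^{j,z_j})-f(y)\big).
\]
\end{lemma}
\begin{proof}
Let $y$ and $z$ be independent and uniform, and put $w_i\triangleq(z_1,\ldots,z_{i-1},y_i,\ldots,y_m)$. Each $w_i$ is uniform. With probability at least $1-\delta m^2/2$, the $\{i,j\}$-face through $w_i$ is good for all $i<j$. In that case the $\{m-1,m\}$-face through $z$ is good, and for each $j$ the difference $f(w_i^{j,z_j})-f(w_i)$ is the same for $i=1,\ldots,j$. For $i=1$ it equals $f(y^{j,z_j})-f(y)$, and for $i=j$ it equals $f(w_{j+1})-f(w_j)$. Sum over $j$, and fix the best $y$.
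\end{proof}

\begin{lemma}\label{l:sse}
Let $q=4$ and $|\Delta|=\alpha4^n>0$, where $\Delta\subseteq\Sigma^n$. Choose $x\in\Delta$ and a $k$-set $R\subseteq[n]$ uniformly and independently, and let $B$ be the $R$-block through $x$. Then $\mathbb E\,4^{-k}|\Delta\cap B|\le\alpha^{k/(4n)}$.
\end{lemma}
\begin{proof}
Identify $\Sigma^n$ with $\mathbb Z_2^{2n}$ and put $\sigma\triangleq(1-k/n)^{1/2}$. Averaging over the $R$-blocks keeps a character $\xi$ if $R$ misses its support in $[n]$, and annihilates it otherwise. It is kept with probability at most $\sigma^{|\xi|}$, where $|\xi|$ is the binary weight. So the expectation is at most $\alpha^{-1}\sum_\xi\sigma^{|\xi|}\widehat{\chi_\Delta}(\xi)^2$. By Bonami's inequality \cite{Bon}, the last sum is at most $\|\chi_\Delta\|_{1+\sigma}^2=\alpha^{2/(1+\sigma)}$. Finally, $2/(1+\sigma)\ge1+k/(4n)$.
\end{proof}

Consider a finite set of polymers with positive weights $w$ and a symmetric reflexive incompatibility relation $\not\sim$. Let $\Xi_0$ be the sum, over the sets of pairwise compatible polymers, of the products of their weights. For a tuple $\mathbf A=(A_1,\ldots,A_t)$ of polymers, put
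\[
w(\mathbf A)\triangleq\frac1{t!}\sum_G(-1)^{|E(G)|}\prod_iw(A_i),
\]
where $G$ runs over the connected graphs on $[t]$ in which every edge $ij$ satisfies $A_i\not\sim A_j$. We write $\mathbf A\not\sim A$ if $A_i\not\sim A$ for some $i$.

\begin{lemma}[Koteck\'y and Preiss \cite{KoP}]\label{l:KP}
Let $f$ and $g$ be nonnegative functions on the polymers such that $\sum_{A'\not\sim A}w(A')e^{f(A')+g(A')}\le f(A)$ for every $A$. Then $\ln\Xi_0=\sum_{\mathbf A}w(\mathbf A)$, and for every $A$
\[
\sum_{\mathbf A\not\sim A}|w(\mathbf A)|\,e^{g(A_1)+\cdots+g(A_t)}\le f(A).
\]
\end{lemma}

\end{document}
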